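\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Ns}{{\mathcal N}_s}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\syl}[2]{{\rm Syl}_{#1}(#2)}
\newcommand{\oh}[2]{{\bf O}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\fit}[1]{{\bf F}(#1)}
\newcommand{\frat}[1]{{\bf \Phi}(#1)}
\newcommand{\GF}[1]{{\rm GF}(#1)}
\newcommand{\rad}[1]{{\rm Rad}(#1)}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} \emph{#2}\par\smallskip}

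\begin{document}

\title[Character degree graphs of diameter three]{A short proof of the structure theorem for solvable groups whose character degree graph has diameter three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite solvable group whose character degree graph is connected of diameter $3$. The structure of $G$ was determined by Casolo, Dolfi, Pacifici and Sanus. We give a short, direct proof of their theorem in its full strength. The proof uses neither induction on $|G|$ nor the classification of the solvable groups with a disconnected degree graph.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\irr G$ be the set of its irreducible complex characters. The primes that divide $\chi(1)$ for some $\chi\in\irr G$ are the vertices of the \emph{character degree graph} $\Delta(G)$, and two of them are joined by an edge when they divide the same degree. The survey \cite{Lew0} describes what this graph reveals about $G$.

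Suppose that $G$ is solvable. By a theorem of P\'alfy \cite{P}, any three vertices of $\Delta(G)$ span an edge, so a connected $\Delta(G)$ has diameter at most $3$. An example of Lewis \cite{Lew2} shows that the value $3$ occurs. Sass \cite{S} proved that a solvable group attaining it has a normal non-abelian Sylow subgroup and Fitting height $3$. Casolo, Dolfi, Pacifici and Sanus obtained the finer description below \cite[Theorem A]{CDPS}, which underlies later work such as \cite{DHS}. Our aim is to give it a much shorter proof.

We write $\fit G$ for the Fitting subgroup, $\gamma_i(P)$ for the terms of the lower central series of $P$, and $\Gamma(p^n)$ for the semi-linear group of $\GF{p^n}$.

\begin{thmA}
Suppose that $G$ is a finite solvable group and that $\Delta(G)$ is connected of diameter $3$.
\begin{enumeratei}
\item For some prime $p$, the group $G$ has a normal non-abelian Sylow $p$-subgroup $P$. Thus $G=PH$, where $H$ is a $p$-complement.
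\item The subgroup $A=\cent HP$ is central in $G$, and $\fit G=P\times A$. The group $H/A$ is not nilpotent, and its Sylow subgroups are cyclic.
\item The graph $\Delta(G/\gamma_3(P))$ is disconnected.
\item Let $c$ be the class of $P$. Set $M_1=[P,G]/P'$, and $M_i=\gamma_i(P)/\gamma_{i+1}(P)$ for $2\le i\le c$. Then $M_1,\dots,M_c$ are chief factors of $G$ with a common order $p^n$, and at least two distinct odd primes divide $n$. Each $G/\cent G{M_i}$ embeds in $\Gamma(p^n)$ as an irreducible subgroup.
\end{enumeratei}
\end{thmA}

As in \cite{CDPS}, this has the following consequence.

\begin{corB}
A group satisfying the hypotheses of Theorem A is nilpotent-by-metacyclic and has Fitting height $3$.
\end{corB}

The proof in \cite{CDPS}, the only proof of Theorem A that we know of, proceeds by minimal counterexample. It passes to factor groups whose graph may be disconnected, and so it depends on Lewis's classification of such groups \cite{L}. It also uses Morresi Zuccari's theorem on groups with abelian Fitting subgroup \cite{Z}, Zsigmondy's theorem, the description of coprime automorphisms fixing all non-linear characters \cite[Theorem 19.3]{MW}, and Warning's theorem applied to a Pfaffian. We need none of these, nor P\'alfy's theorem. Beyond textbook material we quote one result, Theorem~\ref{semilinear} on solvable linear groups, which is an input to \cite{CDPS} as well. Nothing proved in \cite{CDPS} is assumed.

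Three changes account for the saving. First, we work with $\fit G/\fit G'$ in the given group and use directly that two vertices at distance $3$ have no common neighbour. This removes the induction. Second, the order of each $M_i$ is read off from the base-$p$ digits of a number of Sylow subgroups (Lemma~\ref{count}). Third, the core of \cite{CDPS} is a long analysis of the class-two case, leading to the centrality of a certain cyclic group $Y$ of field multiplications. We obtain this in a few lines by showing that, for $y\in Y$, the sum $y+y^{-1}$ lies in a subfield over which the whole field has odd degree (Step 8).

Several ideas are taken from \cite{CDPS}. Lemma~\ref{digits}, and its use on an exterior square, come from Lemma 3.2 and Proposition 4.2 there. The arguments for Lemma~\ref{sylow}, Lemma~\ref{triple}(a) and Step 6 are adapted from Lemmas 3.9, 3.10, 3.14 and Proposition 4.1 there. The plan of deducing (c) from the centrality of $Y$, and the identity $[a^y,b]=[a,b^{y^{-1}}]$, are in the proof of their Proposition 4.2. A direct product argument like that of Lemma~\ref{triple}(b) appears in \cite[Lemma 2.2]{ACDKP}. We do not treat the companion result on disconnected graphs, \cite[Theorem C]{CDPS}.

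\section{Notation and preliminaries}

All groups are finite. From now on $G$ is solvable, and
\[F=\fit G,\qquad K=G/F.\]
We write $\pi(\cdot)$ for the set of prime divisors of an integer or of the order of a group, and $\widehat M=\irr M$ for the dual of an abelian group $M$. If a group $J$ acts on a set, then $J_x$ is the stabilizer of $x$. Note that $|J:J_x|$ divides $|K:K_x|$ when $J\nor K$. Characters of direct factors and of factor groups of $F$ are regarded as characters of $F$.

A \emph{degree} is a number $\chi(1)$ with $\chi\in\irr G$. It is a \emph{degree over} $\theta$ if $\chi$ lies over the irreducible character $\theta$ of a normal subgroup. For primes $t$ and $u$, possibly equal, we write $t\sim u$ if some degree is divisible by both. So two vertices $r,s$ have distance at least $3$ exactly when no prime $t$ satisfies $r\sim t\sim s$. By It\^o's theorem \cite[12.34]{I}, a prime $t$ is a vertex if and only if $G$ has no abelian normal Sylow $t$-subgroup. In particular every prime in $\pi(K)$ is a vertex.

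By Gasch\"utz's theorem \cite[Theorem 1.12]{MW}, the group $F/\frat G=\fit{G/\frat G}$ is abelian, is complemented in $G/\frat G$, and is a faithful completely reducible $K$-module. Hence $K$ is faithful on $F/F'$. Also, $\oh qK$ centralizes the Sylow $q$-subgroup of $F/\frat G$. So, if $q\in\pi(\fit K)$, then
\begin{equation}\label{gaschutz}
\text{$\oh qK$ acts non-trivially on $\oh pG/\oh pG'$ for some prime $p\ne q$.}
\end{equation}

The next two lemmas collect standard character theory.

\begin{lemma}[{\cite[6.11, 6.17, 8.16, 11.22, 11.31, 12.34, Problem 6.18]{I}}]\label{clifford}
Let $E\nor G$, $\theta\in\irr E$ and $I=G_\theta$.
\begin{enumeratei}
\item Every degree over $\theta$ is a multiple of $\theta(1)|G:I|$.
\item Suppose that $E$ is a Hall subgroup, or that $E$ is abelian and complemented, or that $G/E$ has cyclic Sylow subgroups. Then $\theta$ extends to $I$, and the degrees over $\theta$ are the numbers $\theta(1)|G:I|\psi(1)$ with $\psi\in\irr{I/E}$. If a prime $s$ divides none of them, then $I/E$ contains a Sylow $s$-subgroup of $G/E$ as an abelian normal subgroup.
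\end{enumeratei}
\end{lemma}

\begin{lemma}[{\cite[13.28, 13.24]{I}}]\label{coprime}
Let a solvable $p'$-group $B$ act on a $p$-group $P$.
\begin{enumeratei}
\item If $E\nor P$ and $\lambda\in\irr E$ are $B$-invariant, then some irreducible character of $P$ over $\lambda$ is $B$-invariant.
\item If $P$ is abelian, then $P$ and $\widehat P$ are isomorphic $B$-sets.
\end{enumeratei}
\end{lemma}

When $M$ is a one-dimensional space over a field of order $p^n$, we write $\Gamma(M)\cong\Gamma(p^n)$ for its group of semi-linear bijections and $\Gamma_0(M)$ for the subgroup of multiplications. The latter is cyclic and acts fixed-point freely, and $\Gamma(M)/\Gamma_0(M)$ is cyclic of order $n$. By Hilbert's Theorem 90,
\begin{equation}\label{h90}
|\cent MD|=p^{n/|D|}\quad\text{if $D\le\Gamma(M)$ and $D\cap\Gamma_0(M)=1$.}
\end{equation}
If a linear group $J$ on a $\GF p$-space $M$ has an irreducible abelian normal subgroup $J_0$, then $J_0$ spans a field over which $M$ is one-dimensional. In this case $J\le\Gamma(M)$ and $J\cap\Gamma_0(M)=\cent J{J_0}$ (see \cite[Theorem 2.1]{MW}).

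Let a group $J$ act on an abelian $p$-group $M\neq1$, and let $s$ be a prime. The action \emph{satisfies} $\Ns$ if the Sylow $s$-subgroups of $J$ are not normal and each non-trivial element of $M$ is fixed by exactly one of them. In that case $s$ divides $|J:\cent JM|$.

\begin{theorem}[{\cite[Lemma 4.4]{L}; see also \cite[Corollary 10]{C}}]\label{semilinear}
Let $J$ be solvable, and let $M$ be an irreducible $\GF p[J]$-module satisfying $\Ns$. Then $J/\cent JM\le\Gamma(M)$, unless $|M|=9$ and $s=3$.
\end{theorem}

\section{Some lemmas}

The first three lemmas do not involve the graph.

\begin{lemma}\label{digits}
Let $p$ be a prime, $n=em$ with $e\ge3$, and $k=(p^n-1)/(p^m-1)$. If $0\le h,i,j<n$ and $i\ne j$, then $0$, $p^h$ and $p^i+p^j$ are pairwise incongruent modulo $k$.
\end{lemma}

\begin{proof}
As $p^n\equiv1\pmod k$, we may view $h,i,j$ as points on a circle of length $n$ and rotate them together. They cut the circle into at most three arcs, the longest of which has length $g\ge n/3\ge m$. Rotate so that $0\le h,i,j\le n-g$. If $g>m$, then $p^h$ and $p^i+p^j$ are at most $2p^{n-m-1}\le p^{n-m}<k$. If $g=m$, then $e=3$ and $\{h,i,j\}=\{0,m,2m\}$, so $p^h+p^i+p^j=k$. In both cases $p^h$ and $p^i+p^j$ lie strictly between $0$ and $k$. They differ because $i\ne j$.
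\end{proof}

Let $P$ be a $p$-group in which $N=P'$ is central. We write $P/N$ and $N$ additively, and let $\br{\ }{\ }\colon P/N\times P/N\to N$ be the alternating map induced by commutators. For subgroups $V,W$ of $P/N$, the subgroup generated by the $\br vw$ with $v\in V$, $w\in W$ is $\br VW$. For $\lambda\in\widehat N$, put
\[\rad\lambda=\{w\in P/N:\br w{P/N}\le\ker\lambda\}.\]
The following is a convenient form of well-known facts (compare \cite[Remark 3.3]{CDPS}).

\begin{lemma}\label{stabilizers}
Let a solvable $p'$-group $B$ act on such a group $P$, and let $\lambda\in\widehat N$. The stabilizers $B_\theta$ of the characters $\theta\in\irr P$ over $\lambda$ are exactly the subgroups $B_\lambda\cap B_w$ with $w\in\rad\lambda$.
\end{lemma}

\begin{proof}
Since $N$ is central, $B_\theta\le B_\lambda$, so we may assume that $B=B_\lambda$. Let $E/N=\rad\lambda$. Then $E/\ker\lambda$ is the centre of $P/\ker\lambda$, so $\theta_E$ is a multiple of an extension $\mu$ of $\lambda$. From $\theta(x)=\theta(x^g)=\theta(x)\lambda([x,g])$ we see that $\theta$ vanishes outside $E$. Hence $\theta\mapsto\mu$ is a $B$-equivariant bijection onto the set of extensions of $\lambda$ to $E$. By Lemma~\ref{coprime}(a), some extension $\mu_0$ is $B$-invariant. The extensions are the distinct characters $\mu_0\rho$ with $\rho\in\widehat{E/N}$, and Lemma~\ref{coprime}(b) finishes the proof.
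\end{proof}

In the next lemma, the formula for $k$ and the irreducibility of $M$ are known (see \cite[Lemma 2.1 and Section 3]{ACDPS}). The assertion on $|M|$ replaces \cite[Lemma 3.8]{CDPS}.

\begin{lemma}\label{count}
Suppose that the action of $J$ on an abelian group $M$ of order $p^n$ satisfies $\Ns$. Let $S\in\syl sJ$, $|\cent MS|=p^m$ and $k=|\syl sJ|$. Then $k=(p^n-1)/(p^m-1)$. Moreover, $|M|$ is determined by $p$ and $k$, and $M$ is an irreducible $\GF p[J]$-module.
\end{lemma}

\begin{proof}
Counting the non-trivial elements of $M$ gives $p^n-1=k(p^m-1)$. As $k>1$, it follows that $m$ is a proper divisor of $n$ and $k=1+p^m+\dots+p^{n-m}$. So the base-$p$ expansion of $k$ determines $m$ and $n-m$. A non-trivial $J$-invariant subgroup of $M$ also satisfies $\Ns$, and therefore has the same order as $M$.
\end{proof}

We now turn to pairs of non-adjacent vertices of $\Delta(G)$.

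\begin{lemma}\label{sylow}
Let $r$ and $s$ be vertices with $r\not\sim s$ and $r\notin\pi(K)$.
\begin{enumeratei}
\item We have $s\in\pi(K)$, and the Sylow $s$-subgroups of $G$ centralize the $r$-complement of $F$.
\item If $q\not\sim r$ for all $q\in\pi(\fit K)$, then $s\in\pi(\fit K)$.
\end{enumeratei}
\end{lemma}

\begin{proof}
The Sylow $r$-subgroup $R$ of $G$ is normal and non-abelian. Let $\theta\in\irr R$ be non-linear, and let $I=G_\theta$. By Lemma~\ref{clifford}(b), there is $S\in\syl sG$ such that $SR/R$ is an abelian normal subgroup of $I/R$. So $S$ centralizes every nilpotent normal subgroup of every factor group of $I/R$. In particular $S$ centralizes $F/R$, and hence the $r$-complement of $F$. As $S$ is abelian and $s$ is a vertex, $S\not\le F$. This proves (a). In (b) we have $\fit K\le I/F$, whence $SF/F\le\cent K{\fit K}\le\fit K$.
\end{proof}

Call a triple of primes $(p,q,s)$ \emph{good} if $q\ne p$, $s\in\pi(K)$, $q\not\sim s$, and $Q=\oh qK$ acts non-trivially on $P/P'$, where $P=\oh pG$. We allow $s=p$. Given a good triple, we let $U$ be the $p$-complement of $F$, and we set
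\[V=[P/P',Q],\qquad Z=\cent{P/P'}Q,\qquad |V|=p^n,\qquad \overline K=K/\cent KV.\]
Thus $F/P'=V\times Z\times U$, with $G$-invariant factors. We also let $S\in\syl sK$, and we let $L$ be the subgroup generated by the Sylow $s$-subgroups of $K$.

\begin{lemma}\label{triple}
Let $(p,q,s)$ be a good triple.
\begin{enumeratei}
\item The action of $K$ on $\widehat V$ satisfies $\Ns$. The group $L$ fixes every irreducible character of $Z\times U$, and it is faithful on $V$.
\item If $u$ is a vertex and $u\not\sim s$, then either $u\in\pi(\overline K)$ or $u=p\notin\pi(K)$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(a) Let $1\ne\alpha\in\widehat V$. As $V=[V,Q]$, the group $Q$ moves $\alpha$. So every degree over $\alpha$ is divisible by $q$, and none by $s$. In the quotient of $G/P'$ by $Z\times U$, the subgroup $V$ is complemented, by the Frattini argument and the triviality of $\cent VQ$. By Lemma~\ref{clifford}(b), $K_\alpha$ contains exactly one Sylow $s$-subgroup of $K$.

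Choose $\alpha\neq1$ with $S\le K_\alpha$, and let $\beta\in\irr{Z\times U}$. The index of $K_{\alpha\times\beta}=K_\alpha\cap K_\beta$ in $K$ is divisible by $q$, hence not by $s$. So this subgroup contains a Sylow $s$-subgroup of $K$, which can only be $S$. As $S$ was arbitrary, $L$ fixes $\beta$. Since $K$ is faithful on $F/F'$, it follows that $L$ is faithful on $V$. Finally, $S$ is not normal in $K$, since otherwise it would fix every $\alpha$.

(b) If $u\notin\pi(K)$, then $u=p$ by Lemma~\ref{sylow}(a), because $S$ acts non-trivially on $V$. It remains to show that $u$ does not divide the order of $C=\cent KV$. Write $G/\frat G=(V_1\times W_1)\rtimes K$, where $V_1$ and $W_1$ are the images of $V$ and $Z\times U$. By (a), $L$ centralizes $W_1$ and $L\cap C=1$. Hence $V_1L$ and $W_1C$ are normal subgroups of $G/\frat G$ with trivial intersection. Their Fitting subgroups are $V_1$ and $W_1$. So $s$ is a vertex of $\Delta(V_1L)$, and every $t\in\pi(C)$ is a vertex of $\Delta(W_1C)$. The normal subgroup $V_1L\times W_1C$ now shows that $t\sim s$.
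\end{proof}

\begin{lemma}\label{structure}
Let $(p,q,s)$ be a good triple with $(|V|,s)\ne(9,3)$.
\begin{enumeratei}
\item We have $L=L_0S$, where $L_0\nor K$ is a cyclic $s'$-group of order $(p^n-1)/(p^{n/|S|}-1)$, and $S$ is cyclic and self-normalizing in $L$.
\item If $\theta\in\irr F$ and $s$ divides no degree over $\theta$, then $L_\theta\in\syl sK$.
\item Let $K$ act on an abelian $p$-group $M$ so that the action on $\widehat M$ satisfies $\Ns$; for instance, $M=V$. Then $|M|=p^n$, and $L_0$ is faithful and irreducible on $M$ and on $\widehat M$. On both, $K$ induces a subgroup of $\Gamma(p^n)$, and the elements of $K$ that induce multiplications are those of $\cent K{L_0}$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(a) By Lemmas~\ref{triple}(a) and~\ref{count} and Theorem~\ref{semilinear}, we have $L\le\Gamma(\widehat V)$. Let $L_0=L\cap\Gamma_0(\widehat V)$. Since $S$ fixes a non-trivial element of $\widehat V$, we have $S\cap L_0=1$. The group $L/L_0$ is cyclic and generated by $s$-elements. So $L=L_0S$, the group $S$ is cyclic, and $L_0=\oh{s'}L\nor K$. As the $L$-conjugates of $S$ generate $L$, we get $L_0=[L_0,S]$, and so $\cent{L_0}S=1$. Thus $S$ is self-normalizing in $L$ and $|L_0|=|\syl sK|$. Now apply Lemma~\ref{count} and \eqref{h90}.

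(b) The Sylow subgroups of $L$ are cyclic, so Lemma~\ref{clifford}(b) applies to $\theta$ in the preimage of $L$, which is normal in $G$. Hence $L_\theta$ contains a conjugate of $S$ as a normal subgroup. By (a), it equals that conjugate.

(c) Lemma~\ref{count} shows that $M$ is elementary abelian of order $p^n$. If $1\ne\lambda\in\widehat M$, then $L_\lambda$ normalizes a conjugate of $S$, so $L_\lambda\cap L_0=1$. Therefore every non-trivial $L_0$-submodule of $\widehat M$ has more than $|L_0|>p^{n/2}$ elements. By Maschke's theorem, $L_0$ is irreducible on $\widehat M$, and hence on $M$. The rest follows from the facts on irreducible abelian normal subgroups recalled in Section~2, since $L_0\cap\cent KM=1$.
\end{proof}

\section{The main result}

Let $P=\oh pG$ be non-abelian, and let $N=P'/N_0$ be a chief factor of $G$. Then $N$ is central in $P/N_0$, so we have the map $\br{\ }{\ }\colon P/P'\times P/P'\to N$. Every degree over a non-trivial character of $N$ is divisible by $p$. Since each $p'$-subgroup of $K$ is the image of a $p'$-subgroup of $G$, we may apply Lemma~\ref{stabilizers} to $P/N_0$ with any $p'$-subgroup of $K$ as $B$.

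\begin{proposition}\label{commutator}
Let $(p,q,s)$ be a good triple with $s\ne p$ and $P'\ne1$. Suppose that no prime $t$ satisfies all of $t\sim p$, $t\sim q$ and $t\sim s$. Then, for every chief factor $N=P'/N_0$ of $G$,
\[|N|=|V|,\qquad \cent N{L_0}=0,\qquad \br Z{P/P'}=0.\]
\end{proposition}

\begin{proof}
As $s\ne p$, Lemma~\ref{structure} applies and $L$ is a $p'$-group. The number $|L_0|$ is a sum of $|S|$ powers of $p$ and is prime to $s$. So $s\ne2$, and $|S|\ge3$.

A generator of $L_0$ has eigenvalues $\epsilon^{p^h}$ ($0\le h<n$) on the $\GF p$-space $V$, where $\epsilon$ has order $|L_0|$, and it centralizes $Z$. Now $\br VV$ is an image of $V\wedge V$, and $\br VZ$ is a sum of $L_0$-homomorphic images of $V$. So the eigenvalues of this generator on
\[\br ZZ,\qquad\br VZ,\qquad\br VV\]
have the respective forms $1$, $\epsilon^{p^h}$ and $\epsilon^{p^i+p^j}$ with $i\ne j$. These three subgroups are $K$-invariant and generate the irreducible module $N$. By Lemma~\ref{digits}, one of them is $N$ and the other two are $0$.

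Suppose that $N=\br ZZ$, and let $1\ne\lambda\in\widehat N$. Then $Q$ and $L$ fix $\lambda$, and $V\le\rad\lambda$. Lemma~\ref{stabilizers}, with $0\ne w\in V$, gives a character of $P$ over $\lambda$ that is moved by $Q$; so $p\sim q$. With $w=0$, it gives one that is fixed by $L$; so $p\sim s$ by Lemma~\ref{structure}(b). Thus $t=p$ contradicts the hypothesis. Hence $\br ZZ=0$, and the list of eigenvalues shows that $\cent N{L_0}=0$.

Choose a prime $t$ such that the Sylow $t$-subgroup $T$ of $L_0$ acts non-trivially on $N$. As $T\nor K$, it moves every non-trivial $\lambda\in\widehat N$, so $pt$ divides every degree over such a $\lambda$. Also $t\sim q$, since $T$ and $Q$ both move every non-trivial character of $V$. Therefore $t\not\sim s$. By Lemmas~\ref{structure}(b) and~\ref{stabilizers},
\[L_\lambda\cap L_w\in\syl sK\qquad\text{whenever $1\ne\lambda\in\widehat N$ and $w\in\rad\lambda$.}\]
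So $L_\lambda$ is a Sylow $s$-subgroup of $K$ that centralizes $\rad\lambda$. In particular $\widehat N$ satisfies $\Ns$, and $|N|=|V|$ by Lemma~\ref{count}.

Finally, take $\lambda\ne1$ with $L_\lambda=S$. As $S$ fixes $\lambda$ and centralizes $Z$, we have $\br{[V,S]}Z\le\ker\lambda$. But $S$ does not centralize $[V,S]$, so $[V,S]\not\le\rad\lambda$. Hence $\br VV\ne0$, and therefore $\br VZ=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $r-a-b-s$ be a path in $\Delta(G)$ whose ends have distance $3$. Thus $r\not\sim s$, $r\not\sim b$, $a\not\sim s$, and no prime $t$ satisfies $r\sim t\sim s$. So the condition on $t$ in Proposition~\ref{commutator} holds for every triple that contains both $r$ and $s$.

\step1{After reversing the path if necessary, there is a good triple $(p,q,s)$.}

By \eqref{gaschutz}, it suffices to arrange that $s\in\pi(K)$ and that $q\not\sim s$ for some $q\in\pi(\fit K)$. If $r,s\in\pi(K)$, then any $q\in\pi(\fit K)$ serves for one of the two ends. So assume that $r\notin\pi(K)$. Then $s\in\pi(K)$ by Lemma~\ref{sylow}(a).

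Suppose that every $q\in\pi(\fit K)$ satisfies $q\sim s$, and hence $q\not\sim r$. By Lemma~\ref{sylow}, $\oh sK$ is non-trivial and centralizes the $r$-complement of $F/F'$. So it acts non-trivially on $\oh rG/\oh rG'$. Moreover $a\in\pi(K)$. Otherwise a Sylow $s$-subgroup of $G$ would centralize both the $r$-complement and the $a$-complement of $F$, and would lie in $\cent GF\le F$. Thus $(r,s,a)$ is a good triple, and Proposition~\ref{commutator} applies to it. The corresponding subgroup $L_0\le\fit K$ moves a non-trivial character of $N$. So $q\sim r$ for some $q\in\pi(L_0)$, a contradiction.

\medskip
We fix a good triple $(p,q,s)$, together with its notation. If $(|V|,s)=(9,3)$, then Lemma~\ref{triple}(b) puts the three distinct primes $r,a,s$ in $\{2,3\}$, which is absurd. So Lemma~\ref{structure} applies. Set
\[X=\cent K{L_0},\qquad d=|K:X|.\]
Then $\overline K\le\Gamma(V)$, and $\overline X=X/\cent KV$ is the group $\overline K\cap\Gamma_0(V)$.

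\step2{The number $d$ is a degree divisible by $s$, so $r\not\sim t$ for all $t\in\pi(d)$. Either $r\in\pi(\overline X)$ or $r=p\notin\pi(K)$.}

The cyclic group $\overline X$ is its own centralizer in $\overline K$, so a faithful linear character of $\overline X$ induces irreducibly to $\overline K$. Also $s$ divides $d$, because $S\not\le X$. In particular $r\nmid d$, and the last assertion follows from Lemma~\ref{triple}(b).

\step3{The group $Z\times U$ is central in $G/P'$.}

Otherwise, for some $\beta\in\irr{Z\times U}$, the number $\beta(1)|K:K_\beta|$ has a prime divisor $t$. Since $L_\beta=L$, Lemma~\ref{structure}(b) gives $t\sim s$. We reach a contradiction by showing that $t\sim r$.

If $r\in\pi(\overline X)$, take $1\ne\alpha\in\widehat V$. Then $r$ divides $|K:K_\alpha|$, so both $r$ and $t$ divide the degrees over $\alpha\times\beta$. If $r=p\notin\pi(K)$, then $P'\ne1$, and Proposition~\ref{commutator} applies to a chief factor $N=P'/N_0$. The preimage of $Z$ in $P/N_0$ is then central in $P/N_0$. By the coprime action of $L_0$, it is isomorphic to $N\times Z$ as a $K$-module. So $N\times Z\times U$ may be viewed as a normal subgroup of $G/N_0$. For $1\ne\lambda\in\widehat N$, both $p=r$ and $t$ divide the degrees over $\lambda\times\beta$.

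\medskip
It follows that $[U,G]\le U\cap P'=1$, that $V=[P,G]/P'=M_1$, and that $K$ is faithful on $V$. Thus $K\le\Gamma(V)$ and $X=K\cap\Gamma_0(V)$. Every vertex lies in one of the sets
\[\pi_1=\{p\}\cup\pi(X),\qquad\pi_2=\pi(d),\]
and $r\in\pi_1$, $s\in\pi_2$.

\step4{The group $P$ is not abelian.}

Otherwise $F$ is abelian, so $r\in\pi(K)$, and $r\in\pi(X)$ by Step 2. Let $\chi\in\irr G$ have degree divisible by $ab$. As $r\not\sim b$, the prime $r$ does not divide $\chi(1)$. Since $X$ acts fixed-point freely on $\widehat V$, this forces $V\le\ker\chi$. The preimage of $X$ in $G/V$ is cyclic modulo the central subgroup $F/V$, so it is an abelian normal subgroup of index $d$. Hence $\chi(1)$ divides $d$ \cite[6.15]{I}, and $a\sim s$, a contradiction.

\step5{Let $N=P'/N_0$ be a chief factor of $G$. Then $\br Z{P/P'}=0$, and each $v\in V$ lies in $\rad\lambda$ for some non-trivial $\lambda\in\widehat N$. Moreover $\pi_1\cap\pi_2=\emptyset$, $p\not\sim s$ and $b\in\pi_2$. Parts {\rm(a)} and {\rm(b)} hold.}

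If $r=p$, apply Proposition~\ref{commutator} to $(p,q,s)$. Otherwise $r\in\pi(X)$, so $\oh rK$ acts non-trivially on the irreducible module $V$ and trivially on $Z$. In this case apply the proposition to $(p,r,s)$ if $s\ne p$, and to $(p,r,b)$ if $s=p$. In the latter case $b\ne p$, so $b\in\pi(K)$. The chosen triple is good, contains $r$ and $s$, and defines the same $V$ and $Z$. We obtain $|N|=|V|$ and $\br Z{P/P'}=0$.

Let $0\ne v\in V$. Since $\br vv=0$ and $|N|=|V|$, the subgroup $\br v{P/P'}=\br vV$ of $N$ is proper. So $v\in\rad\lambda$ for some $\lambda\ne1$. By Lemma~\ref{stabilizers}, some non-linear $\theta\in\irr P$ has $X_\theta\le X_v=1$. Thus $p|X|$ divides a degree, and $t\sim r$ for all $t\in\pi_1$. Hence $\pi_1\cap\pi_2=\emptyset$, $p\not\sim s$ and $b\in\pi_2$.

In particular $K$ is a $p'$-group, and (a) follows. The subgroup $A=\cent HP$ contains $U$ and centralizes $F=P\times U$, so $A=H\cap F=U$. Therefore $H/A\cong K$. This group has cyclic Sylow subgroups, because $X$ and $K/X$ are cyclic of coprime orders. It is not nilpotent, because $S$ is not normal. This proves (b).

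\step6{For $1\le i\le c$, the action of $K$ on $\widehat{M_i}$ satisfies $\Ns$. Hence $M_i$ is a chief factor of order $p^n$, and $G/\cent G{M_i}$ is an irreducible subgroup of $\Gamma(p^n)$.}

We know this for $M_1=V$. Let $i\ge2$ and $1\ne\lambda\in\widehat{M_i}$. By Lemma~\ref{coprime}(a), some $\theta\in\irr{P/\gamma_{i+1}(P)}$ over $\lambda$ is $L_\lambda$-invariant. As $M_i$ is central in $P/\gamma_{i+1}(P)$, we have $L_\theta=L_\lambda$. Now $\theta$ is non-linear and $p\not\sim s$, so $L_\lambda\in\syl sK$ by Lemma~\ref{structure}(b). This gives $\Ns$, and Lemma~\ref{structure}(c) gives the rest.

\medskip
From now on $N=M_2$. By Lemma~\ref{structure}(c) and \eqref{h90}, a complement for $X$ in $K$ has exactly $p^{n/d}$ fixed points on each of $V$, $N$ and $\widehat N$.

\step7{If $0\ne v\in V$, then $K_v$ is a complement for $X$ in $K$, and it fixes every $\lambda\in\widehat N$ with $v\in\rad\lambda$. The number of complements is $\ell=(p^n-1)/(p^{n/d}-1)$, and $d$ is odd. Part {\rm(d)} holds.}

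Let $\lambda\ne1$ satisfy $v\in\rad\lambda$; there is such a $\lambda$ by Step 5. Lemma~\ref{stabilizers} gives $\theta\in\irr P$ over $\lambda$ with $K_\theta=K_\lambda\cap K_v$. Since $K_v\cap X=1$, the degrees over $\theta$ are divisible by $p|X|$, and so by $r$. By Step 2, $|K:K_\theta|$ is prime to $d$. As $|K_v|\le d$, we conclude that $K_\theta=K_v$ has order $d$. This proves the first assertion.

Each non-zero element of $V$ is thus fixed by exactly one complement, so there are $\ell$ complements. They are conjugate Hall subgroups, so $\ell$ divides $|X|$. If $d$ were even, then $p$ and $|X|$ would be odd by Step 5, whereas $\ell$, a sum of $d$ powers of $p$, would be even. So $d$ is odd. Since $bs$ divides $d$ and $d$ divides $n$, part (d) now follows from Step 6.

\step8{The subgroup $Y=\cent XN$ is central in $K$.}

Fix $0\ne v\in V$, let $D=K_v$, and consider the $D$-homomorphism
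\[f\colon V\to N,\qquad f(w)=\br vw.\]
It respects the decompositions $V=\cent VD\oplus[V,D]$ and $N=\cent ND\oplus[N,D]$. By Step 7, $D$ fixes every character of $N/f(V)$, so $f$ maps $[V,D]$ onto $[N,D]$. Both of these groups have order $p^{n-n/d}$. Hence $f$ is injective on $[V,D]$, and $\ker f\le\cent VD$.

Let $\F\cong\GF{p^n}$ be the field spanned by $X$ in ${\rm End}(V)$, and let $\F_0$ be the subfield of elements commuting with $D$. Then $[\F:\F_0]=d$ and $\cent VD=\F_0v$. Let $y\in Y$. As $y$ acts trivially on $N$,
\[\br v{y^{-1}v}=\br{yv}v=-\br v{yv}.\]
So $(y+y^{-1})v\in\ker f$, whence $y+y^{-1}\in\F_0$. Thus $y$ has degree at most $2$ over $\F_0$. Since $d$ is odd, $y\in\F_0$, and $y$ is central in $XD=K$.

\step9{Part {\rm(c)} holds.}

Let $1\ne\lambda\in\widehat N$. As $X$ acts on $\widehat N$ by multiplications, $K_\lambda\cap X=Y$. So $K_\lambda/Y$ is cyclic, and $K_\lambda$ is abelian by Step 8. In particular $\lambda$ is fixed by at most one complement for $X$. Each of the $\ell$ complements fixes $p^{n/d}-1$ non-trivial characters of $N$, and $\ell(p^{n/d}-1)=|N|-1$. Hence every $K_\lambda$ contains a complement.

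An irreducible character of $F/\gamma_3(P)$ has the form $\theta\times\beta$, where $\theta\in\irr{P/\gamma_3(P)}$ and $\beta\in\widehat U$ is $G$-invariant. Let $\theta$ lie over $\lambda\in\widehat N$, where now $\lambda$ may be trivial. Since $Z\le\rad\lambda$ and $K$ centralizes $Z$, Lemma~\ref{stabilizers} gives $K_\theta=K_\lambda\cap K_v$ with $v\in V\cap\rad\lambda$. This group is $K_\lambda$ if $v=0$, and it is $K_v$ otherwise, by Step 7. So either $\theta$ is linear and $K$-invariant, or $K_\theta$ is abelian of index dividing $|X|$.

Lemma~\ref{clifford}(b) applies, as $K$ has cyclic Sylow subgroups. In the first case the degrees over $\theta\times\beta$ are the character degrees of $K$, which divide $d$. In the second case they equal $\theta(1)|K:K_\theta|$, which is a $\pi_1$-number. Therefore $\Delta(G/\gamma_3(P))$ has no edge between the disjoint sets $\pi_1$ and $\pi_2$. Both $p\in\pi_1$ and $s\in\pi_2$ are vertices of this graph, so it is disconnected.
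\end{proof}

\begin{rem}
The proof also recovers the description of the graph in \cite[Remark 4.4]{CDPS} as a union of two cliques with some edges between them. Each of $p|X|$ and $d$ divides a character degree of $G/\gamma_3(P)$. So $\pi_1$ and $\pi_2$ are the components of $\Delta(G/\gamma_3(P))$, and they partition the vertices of $\Delta(G)$ into two cliques. Since $\Delta(G)$ is connected, $P$ has class at least $3$.
\end{rem}

\begin{proof}[Proof of Corollary B]
The groups $X$ and $K/X$ are cyclic, and $K=G/\fit G$ is not nilpotent. So $K$ is metacyclic of Fitting height $2$.
\end{proof}

\end{document}
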